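\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The Exponent in Bukh's Question on Sums of Dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $|A+A|\le K|A|$ implies $|A+2\cdot A|\le K^{17/6}|A|$, and that the exponent cannot be lowered to $2.29$. We also show that the best exponent for $A+\lambda\cdot A$ is asymptotic to $\log_2\lambda$.
\end{abstract}

\section{Introduction}

Given a finite subset $A$ of a commutative group and an integer $\lambda\ge2$, write
\[
\lambda\cdot A=\{\lambda a:a\in A\},\qquad A+\lambda\cdot A=\{a+\lambda a':a,a'\in A\}.
\]
For sets of integers, the smallest possible size of $A+\lambda\cdot A$ is known up to an additive constant depending on $\lambda$, by work of Bukh \cite{Bu} and of Balog and Shakan \cite{BaSh}. We study how large this set can be when $A$ has small doubling. Let $p_\lambda$ be the least real number such that
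\[
|A+\lambda\cdot A|\le K^{p_\lambda}|A|,\qquad\text{where } K=\frac{|A+A|}{|A|},
\]
for every finite non-empty set of integers $A$.

Pl\"unnecke's inequality \cite{Plu} gives $p_\lambda\le\lambda+1$. Bukh proved that $p_\lambda=O(\log\lambda)$ (see \cite{BuZh} for a refinement to sums of many dilates) and asked whether $p_2<3$ \cite[Question 4.3]{Bu}. Hanson and Petridis \cite{HP} showed that the exponent $2.95$ is permissible in every commutative group. In the other direction, Cutler, Pebody and Sarkar proved that $p_2\ge2$. They asked whether $|A||A+2\cdot A|\le|A+A|^2$ for all $A$, that is, whether $p_2=2$ \cite[Section 3]{CPS}. To our knowledge $2\le p_2\le 2.95$ are the best bounds on record.

We improve both of them. Our main result lowers the exponent to $17/6=2.833\ldots$.

\begin{theorem}\label{Main}
Let $A$ be a finite subset of a commutative group. If $|A+A|\le K|A|$, then
\[
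|A+2\cdot A|\le K^{17/6}|A|.
\]
\end{theorem}

The exponent is $1+11/6$, and the second term comes from the sum-difference problem that arises in work on the Kakeya conjecture. Let $\sigma$ be the least real number such that every finite non-empty $\Gamma\subseteq\Z\times\Z$ satisfies
\begin{equation}\label{sigma}
|\{s+t\}|\le\max\bigl(|\{s\}|,\,|\{t\}|,\,|\{t-s\}|\bigr)^{\sigma},
\end{equation}
where in each of the four sets $(s,t)$ runs over $\Gamma$. (The usual formulation has $-t$ in place of $t$.) Katz and Tao \cite{KaTa} proved that $\log6/\log3\le\sigma\le11/6$. For sets of integers, any improvement of their upper bound carries over to Bukh's question.

\begin{theorem}\label{Integers}
We have
\[
2.2938<1+\max_{c\ge1}\frac{\log (2c)}{\log(1+c)}\le p_2\le1+\sigma.
\]
\end{theorem}

The lower bound gives a negative answer to the question of Cutler, Pebody and Sarkar. A recent preprint of Farnamfar \cite{Fa} gives $\sigma<1.8265$, from which we get $p_2<2.8265$. This last numerical value is the only statement in the paper that depends on \cite{Fa}.

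The proof of Theorem~\ref{Main} starts, as does that of Hanson and Petridis, from Petridis' form of Pl\"unnecke's inequality \cite{Pe}, a covering of $A$ by translates of a subset, and an inclusion of Katz and Koester \cite{KaKo}. Hanson and Petridis estimate the contribution of each translate separately, and use the Balog--Szemer\'edi--Gowers theorem when this gives too little. We choose the translates at random and estimate the union of their contributions. This leads directly to a sum-difference problem.

We do not determine $p_2$. Lemm \cite{Le} showed that $\sigma>1.778$, so progress on $\sigma$ alone cannot close the gap in Theorem~\ref{Integers}. We know of no example that beats the lower bound.

\subsection*{Further results and organisation of the paper}

Section~\ref{Lemmas} collects the tools. Section~\ref{Structure} contains the main new step, and an outline of it opens that section. In Section~\ref{Proof} we deduce Theorem~\ref{Main} from an inequality for three different sets. The same inequality gives $|A-2\cdot A|\le K^{11/6}|A-A|$. The upper and lower bounds in Theorem~\ref{Integers} are proved in Sections~\ref{Transfer} and~\ref{Lower}.

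Section~\ref{Other} deals with general $\lambda$. There we find the sharp constant in Bukh's logarithmic bound:
\begin{equation}\label{Asymptotic}
p_\lambda=\log_2\lambda+O\Bigl(\frac{\log\lambda}{\log\log\lambda}\Bigr)\qquad\text{as }\lambda\to\infty.
\end{equation}
For powers of two we obtain $j+1\le p_{2^j}\le j+11/6$, and we improve each of the bounds for $2\le\lambda\le7$ listed in \cite[Section 6]{HP}.

\section{Lemmas}\label{Lemmas}

Throughout, $G$ is a commutative group, and the subsets of $G$ in our statements are finite and non-empty. Logarithms without a subscript are natural. The constants implied by $\ll$ are absolute.

\subsection{Pl\"unnecke's inequality}

We use the following result of Petridis \cite{Pe}.

\begin{lemma}[Pl\"unnecke's inequality]\label{Plunnecke}
Let $U,V\subseteq G$, and let $X$ minimise $|X+V|/|X|$ among the non-empty subsets of $U$. Then for every $W\subseteq G$,
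\[
|X+V+W|\le\frac{|X+V|}{|X|}\,|X+W|\le\frac{|U+V|}{|U|}\,|X+W|.
\]
\end{lemma}

At the cost of a constant, one subset $X$ can serve several sets $V$.

\begin{lemma}\label{Simultaneous}
Let $U,V_1,V_2,V_3\subseteq G$ and put $K_i=|U+V_i|/|U|$. There is a non-empty $X\subseteq U$ such that
\[
|X+V_i+W|\le3K_i|X+W|
\]
for $i=1,2,3$ and every $W\subseteq G$.
\end{lemma}

\begin{proof}
The $K_i$ are rational, so there are positive integers $n_i$ for which $n_iK_i$ takes the same value $M$ for each $i$. Choose disjoint sets $I_i\subseteq\Z$ with $|I_i|=n_i$ and put $V=\bigcup_i V_i\times I_i\subseteq G\times\Z$. Identify $G$ with $G\times\{0\}$. For $Y\subseteq G$ we have $|Y+V|=\sum_in_i|Y+V_i|$, and in particular $|U+V|=3M|U|$. The set $X$ given by Lemma~\ref{Plunnecke} therefore satisfies
\[
n_i|X+V_i+W|\le|X+V+W|\le3M|X+W|.\qedhere
\]
\end{proof}

\subsection{Popular differences}

Given $D,X\subseteq G$ and $s\in G$, write $D_s=D\cap(s+X)$. The set $X$ will be clear from the context. We have
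\begin{equation}\label{Moments}
\sum_s|D_s|=|D||X|\qquad\text{and}\qquad\sum_s|D_s|^2\ge\frac{|D|^2|X|^2}{|D+X|}.
\end{equation}
Indeed, the second sum counts the solutions of $d-x=d'-x'$ with $d,d'\in D$ and $x,x'\in X$. These are the solutions of $d+x'=d'+x$, so the bound follows from the Cauchy--Schwarz inequality.

\begin{lemma}\label{Popular}
Let $D,X\subseteq G$, let $N\ge|D+X|$ be an integer and put $\ell=1+\log N$. There is a set $S\subseteq D-X$ with $1\le|S|\le N$ and
\[
\sum_{s\in S}|D_s|\ge\frac{|D||X|}{2\sqrt\ell}\Bigl(\frac{|S|}{N}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
List the numbers $|D_s|/(|D||X|)$, for $s\in D-X$, as $a_1\ge a_2\ge\cdots$, and continue the list with zeros. By \eqref{Moments}, $\sum a_j=1$ and $\sum a_j^2\ge1/N$. If the lemma fails, then $a_1+\dots+a_j<\frac12(j/\ell N)^{1/2}$ for every $j\le N$. It follows that $a_j<\frac12(j\ell N)^{-1/2}$ for $j\le N$, and we reach the contradiction
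\[
\sum_ja_j^2\le\sum_{j\le N}\frac1{4j\ell N}+a_N\sum_{j>N}a_j\le\frac1{4N}+\frac1{2N}<\frac1N.\qedhere
\]
\end{proof}

\subsection{The Katz--Tao inequality}

We say that $\Gamma\subseteq G\times G$ has \emph{differences in} $\Delta$ if $t-s\in\Delta$ for all $(s,t)\in\Gamma$. We say that it has \emph{multiplicity at most} $r$ if each element of $G$ equals $s+t$ for at most $r$ pairs $(s,t)\in\Gamma$.

The next lemma is the argument of Katz and Tao \cite[Section 3]{KaTa}, who treat the case $r=1$ with a common bound on the three sets. We repeat it in order to record the dependence on each parameter.

\begin{lemma}[Katz--Tao]\label{KT}
If $\Gamma\subseteq S\times T$ has differences in $\Delta$ and multiplicity at most $r$, then
\[
|\Gamma|^6\le r\,|S|^4|T|^4|\Delta|^3.
\]
\end{lemma}

\begin{proof}
We need \cite[Lemma 2.1]{KaTa}: for a finite set $V$ and maps $f_i:V\to Y_i$ to finite sets, where $1\le i\le n$, there are at least $|V|^{n+1}/\prod_i|Y_i|$ tuples $(v_0,\dots,v_n)\in V^{n+1}$ with $f_i(v_{i-1})=f_i(v_i)$ for all $i$.

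Let $V=\{(s,t,t'):(s,t),(s,t')\in\Gamma\}$. By the Cauchy--Schwarz inequality, $|V|\ge|\Gamma|^2/|S|$. Take $n=3$ and
\[
f_1(s,t,t')=(t-s,t'-s),\qquad f_2(s,t,t')=(t,t'),\qquad f_3(s,t,t')=(t-s,t').
\]
There are at least $|V|^4/(|T|^3|\Delta|^3)$ tuples as above. Writing $v_i=(s_i,t_i,t_i')$, each of them satisfies
\begin{equation}\label{Chain}
t_0-s_0=t_1-s_1,\quad t_0'-s_0=t_1'-s_1,\quad t_1=t_2,\quad t_1'=t_2',\quad t_2-s_2=t_3-s_3,\quad t_2'=t_3'.
\end{equation}
The first four equations give $t_2-t_2'=t_0-t_0'$. The last two then give
\[
s_3+t_3'=s_2+t_3-(t_0-t_0').
\]
Once $v_0$, $s_2$ and $t_3$ are fixed, there are thus at most $r$ possibilities for $(s_3,t_3')\in\Gamma$. Each of them determines $v_3$, and then $v_2$ and $v_1$ through \eqref{Chain}. So there are at most $r|V||S||T|$ tuples. Comparing the two counts gives $|V|^3\le r|S||T|^4|\Delta|^3$, and the lemma follows.
\end{proof}

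\subsection{The greedy covering lemma}

This standard lemma, which also appears in \cite{HP}, is needed only in Section~\ref{Other}.

\begin{lemma}\label{Greedy}
If $|V+X|\le L|X|$, then $V\subseteq Y+X$ for some set $Y$ with $|Y|\le L(1+\log|V|)$.
\end{lemma}

\begin{proof}
By \eqref{Moments}, every non-empty $D\subseteq V$ has at least $|D|/L$ elements in some translate of $X$. After $k$ greedy choices at most $e^{-k/L}|V|$ elements of $V$ are uncovered. Take $k=\lfloor L\log|V|\rfloor+1$.
\end{proof}

\subsection{The tensor power trick}\label{Tensor}

Several of our inequalities are first proved with an unwanted factor of the form $c(1+\log N)^{c}$, where $c$ does not depend on the sets and $N$ is the size of a sumset. Replacing every set by its $k$-th Cartesian power raises every cardinality to the power $k$, while this factor grows only polynomially in $k$. Taking $k$-th roots and letting $k\to\infty$ removes it.

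The trick is also available for statements about sets of integers. For large $q$, the homomorphism $\Z^k\to\Z$ given by $x\mapsto\sum_ix_iq^{i-1}$ is injective on any prescribed finite set. For the same reason, $p_\lambda$ and $\sigma$ do not change if $\Z$ is replaced by $\Z^k$ in their definitions.

\section{Covering the dilate}\label{Structure}

Let $X\subseteq A$ be the set given by Lemma~\ref{Plunnecke} with $U=V=A$. If $2\cdot A\subseteq X+W$, then
\begin{equation}\label{Reduction}
|A+2\cdot A|\le|X+A+W|\le K|X+W|.
\end{equation}
Our aim is therefore to place $2\cdot A$ inside a small union of translates of $X$. What matters is the size of the union, and not the number of translates.

If $a\in A_s$, then $2a=(s+a)+(a-s)$, which shows that
\[
2\cdot A_s\subseteq s+A_s+X.
\]
About $K$ of the sets $A_s$ cover $A$, and each set $A_s+X$ has at most $K|X|$ elements. This gives about $K^2|X|$ for the union of the sets $s+A_s+X$, and recovers the exponent $3$.

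To do better we show that these sets overlap. Their elements have the form $s+t$ with $t\in A_s+X$, and the Katz--Koester inclusion
\[
A_s+X\subseteq(X+A)\cap(s+X+X)
\]
tells us that both $t$ and $t-s$ lie in sets of size at most $K|X|$. There are typically about $K|X|$ popular values of $s$, and we keep each with probability $1/|X|$. The expected size of the union is then controlled by a set of pairs $(s,t)$ of multiplicity at most $|X|$, which is what Lemma~\ref{KT} bounds.

We carry this out for two arbitrary sets, leaving the sum-difference estimate as a hypothesis.

\begin{lemma}[Main lemma]\label{MainLemma}
Let $X,C\subseteq G$, and put $N=|X+C|$ and $\ell=1+\log N$. Let $\Lambda$ be a number such that
\begin{equation}\label{Hypothesis}
|\Gamma|\le\Lambda\Bigl(\frac{|S|}{N}\Bigr)^{1/2}|X|^2
\end{equation}
whenever $|S|\le N$ and $\Gamma\subseteq S\times(X+C)$ has differences in $X+X$ and multiplicity at most $|X|$. Then there is a set $W$ with
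\[
2\cdot C\subseteq X+W\qquad\text{and}\qquad|X+W|\le4\ell^{3/2}\Lambda|X|.
\]
\end{lemma}

\begin{proof}
We first show that for every non-empty $D\subseteq C$ there are a non-empty $D'\subseteq D$ and a set $W'$ with
\begin{equation}\label{Step}
2\cdot D'\subseteq X+W'\qquad\text{and}\qquad|X+W'|\le4\sqrt\ell\,\Lambda|X|\,\frac{|D'|}{|D|}.
\end{equation}
Let $S\subseteq D-X$ be given by Lemma~\ref{Popular}. Form a random subset $R\subseteq S$ by including each element independently with probability $1/|X|$, and put
\[
D'=\bigcup_{s\in R}D_s,\qquad W'=\bigcup_{s\in R}(s+D_s).
\]
If $d\in D_s$ with $s\in R$, then $2d=(d-s)+(s+d)\in X+W'$. So the inclusion in \eqref{Step} always holds.

\emph{The size of $D'$.} For $d\in D$ let $n(d)$ be the number of $s\in S$ with $d\in D_s$. All such $s$ lie in $d-X$, so $y=n(d)/|X|$ is at most $1$. The probability that $d\in D'$ is
\[
1-(1-1/|X|)^{n(d)}\ge1-e^{-y}\ge y/2.
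\]
Summing over $d$ and using Lemma~\ref{Popular}, we get
\begin{equation}\label{Covered}
\E|D'|\ge\frac1{2|X|}\sum_{s\in S}|D_s|\ge\frac{|D|}{4\sqrt\ell}\Bigl(\frac{|S|}{N}\Bigr)^{1/2}.
\end{equation}

\emph{The size of $X+W'$.} Let
\[
\Gamma_0=\{(s,t):s\in S,\ t\in D_s+X\}\subseteq S\times(X+C).
\]
Since $D_s-s\subseteq X$, the set $\Gamma_0$ has differences in $X+X$. For $z\in G$ let $m(z)$ be the number of pairs in $\Gamma_0$ with sum $z$. This is also the number of $s\in S$ with $z\in s+D_s+X$. Hence $z\in X+W'$ with probability at most $\min(1,m(z)/|X|)$.

For each $z$, keep exactly $\min(|X|,m(z))$ of the pairs with sum $z$, and call the resulting set $\Gamma$. It has multiplicity at most $|X|$, so \eqref{Hypothesis} gives
\begin{equation}\label{Cost}
\E|X+W'|\le\frac1{|X|}\sum_z\min\bigl(|X|,m(z)\bigr)=\frac{|\Gamma|}{|X|}\le\Lambda|X|\Bigl(\frac{|S|}{N}\Bigr)^{1/2}.
\end{equation}

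By \eqref{Covered} and \eqref{Cost}, the random variable $4\sqrt\ell\,\Lambda|X||D'|/|D|-|X+W'|$ has non-negative expectation. It vanishes when $R$ is empty, so it is non-negative for some non-empty $R$. For this $R$ the set $D'$ is non-empty, because $S\subseteq D-X$. This proves \eqref{Step}.

Now start from $D=C$, apply \eqref{Step}, replace $D$ by $D\setminus D'$, and continue until nothing is left. Let $W$ be the union of the sets $W'$ obtained. At each stage
\[
\frac{|D'|}{|D|}\le\sum_{|D|-|D'|<j\le|D|}\frac1j,
\]
so these ratios add up to at most $1+\log|C|\le\ell$. The bound on $|X+W|$ follows.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Proof}

Theorem~\ref{Main} is the case $U=B=C=A$ of the following inequality.

\begin{theorem}\label{Three}
For all finite non-empty subsets $U,B,C$ of a commutative group,
\[
|B+2\cdot C|\le\Bigl(\frac{|U+C|}{|U|}\Bigr)^{4/3}\Bigl(\frac{|U+U|}{|U|}\Bigr)^{1/2}|U+B|.
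\]
\end{theorem}

\begin{proof}
Write $|U+U|=\alpha|U|$, $|U+B|=\beta|U|$ and $|U+C|=\gamma|U|$. By Lemma~\ref{Simultaneous} there is a non-empty $X\subseteq U$ with
\[
|X+X|\le|X+U|\le3\alpha|X|,\qquad N:=|X+C|\le3\gamma|X|,
\]
and $|X+B+W|\le3\beta|X+W|$ for every $W$.

Let $S$ and $\Gamma$ be as in the hypothesis of Lemma~\ref{MainLemma}. Lemma~\ref{KT} with $r=|X|$ gives
\[
|\Gamma|\le|X|^{1/6}|S|^{2/3}N^{2/3}|X+X|^{1/2}\le(3\gamma)^{4/3}(3\alpha)^{1/2}\Bigl(\frac{|S|}{N}\Bigr)^{2/3}|X|^2.
\]
Since $|S|\le N$, \eqref{Hypothesis} holds with $\Lambda=(3\gamma)^{4/3}(3\alpha)^{1/2}$. Let $W$ be given by Lemma~\ref{MainLemma}. Then
\[
|B+2\cdot C|\le|X+B+W|\le3\beta|X+W|\ll(1+\log|U+C|)^{3/2}\,\gamma^{4/3}\alpha^{1/2}\beta|U|.
\]
The tensor power trick removes the constant and the logarithm.
\end{proof}

Taking $U=C=A$ and leaving $B$ free gives a little more than Theorem~\ref{Main}.

\begin{corollary}
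If $|A+A|\le K|A|$, then $|B+2\cdot A|\le K^{11/6}|B+A|$ for every $B$. In particular,
\[
|A-2\cdot A|\le K^{11/6}|A-A|.
\]
\end{corollary}

The second claim is the case $B=-A$. When also $|A-A|\le K|A|$, it yields $|A-2\cdot A|\le K^{17/6}|A|$, where \cite[Section 5]{HP} has the exponent $2.95$.

\section{An upper bound in terms of $\sigma$}\label{Transfer}

To prove that $p_2\le1+\sigma$ we must deduce \eqref{Hypothesis} from \eqref{sigma}. Two things are missing from \eqref{sigma}: it gives no saving when $S$ is small, and it says nothing about multiplicities. A product construction supplies the first and a random restriction supplies the second.

\begin{lemma}\label{Unbalanced}
Let $S,T,\Delta\subseteq\Z$ and $1\le M\le N$, with $|S|\le M$ and $|T|,|\Delta|\le N$. If $\Gamma\subseteq S\times T$ has differences in $\Delta$ and multiplicity at most $1$, then
\[
|\Gamma|\le(2M/N)^{1/2}N^\sigma.
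\]
\end{lemma}

\begin{proof}
Let $k=\lfloor N/M\rfloor\ge N/(2M)$, and consider
\[
\Gamma^*=\bigl\{\bigl((s,t',i),(t,s',i)\bigr):(s,t),(s',t')\in\Gamma,\ 1\le i\le k\bigr\}\subseteq\Z^3\times\Z^3.
\]
Each of its two projections has at most $MNk\le N^2$ elements. Its differences $(t-s,s'-t',0)$ take at most $N^2$ values. Its sums $(s+t,s'+t',2i)$ take $|\Gamma|^2k$ values. By \eqref{sigma}, $|\Gamma|^2k\le N^{2\sigma}$.
\end{proof}

\begin{lemma}\label{Multiplicity}
Let $1\le r\le N$, and let $S,T,\Delta\subseteq\Z$ each have at most $N$ elements. If $\Gamma\subseteq S\times T$ has differences in $\Delta$ and multiplicity at most $r$, then
\[
|\Gamma|\ll\Bigl(\frac{|S|}{N}\Bigr)^{1/2}\Bigl(\frac Nr\Bigr)^{\sigma}r^2.
\]
\end{lemma}

\begin{proof}
Put $M=|S|/r$ and $L=N/r$. If $M<1$, then $|\Gamma|\le|S|N=MLr^2\le(M/L)^{1/2}L^{3/2}r^2$. This suffices, because $\sigma\ge\log6/\log3>3/2$. So we may assume that $1\le M\le L$.

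Let $\xi,\theta_1,\theta_2$ be independent and uniform on $\mathbb{R}/\Z$, and let $I$ be an arc of length $1/(8r)$. Define
\begin{gather*}
S'=\{s\in S:\xi s+\theta_1\in I\},\qquad T'=\{t\in T:\xi t+\theta_2\in I\},\\
\Delta'=\{u\in\Delta:\xi u+\theta_2-\theta_1\in I-I\}.
\end{gather*}
We say that a pair of $\Gamma$ \emph{survives} if it lies in $S'\times T'$. The difference of a surviving pair lies in $\Delta'$. We call a surviving pair \emph{good} if no other surviving pair has the same sum and if, in addition, $|S'|\le2M$ and $|T'|,|\Delta'|\le2L$. By Lemma~\ref{Unbalanced}, the number of good pairs never exceeds $(2M/L)^{1/2}(2L)^\sigma$.

Fix $(s,t)\in\Gamma$. The variables $\xi$, $\xi s+\theta_1$ and $\xi t+\theta_2$ are independent and uniform. So $(s,t)$ survives with probability $(8r)^{-2}$. Condition on this event. Then $\xi$ is still uniform and independent of the other two variables, and a non-zero integer multiple of $\xi$ is uniform as well. Consequently each element of $S\setminus\{s\}$ lies in $S'$ with probability $1/(8r)$, and likewise for $T\setminus\{t\}$ and $T'$. Each element of $\Delta\setminus\{t-s\}$ lies in $\Delta'$ with probability $1/(4r)$. By Markov's inequality, the events
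\[
|S'\setminus\{s\}|\ge M,\qquad|T'\setminus\{t\}|\ge L,\qquad|\Delta'\setminus\{t-s\}|\ge L
\]
have conditional probabilities at most $1/8$, $1/8$ and $1/4$.

There are fewer than $r$ other pairs in $\Gamma$ with sum $s+t$, and each has first coordinate different from $s$. So the conditional probability that one of them survives is at most $1/8$. Altogether, $(s,t)$ is good with conditional probability at least $3/8$. Taking the expectation of the number of good pairs, we obtain
\[
\frac38\cdot\frac{|\Gamma|}{64r^2}\le(2M/L)^{1/2}(2L)^\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Integers}]
Let $A\subseteq\Z$ and $K=|A+A|/|A|$. Let $X\subseteq A$ be given by Lemma~\ref{Plunnecke} with $U=V=A$. Then $|X+X|\le N:=|X+A|\le K|X|$. By Lemma~\ref{Multiplicity} with $r=|X|$, the hypothesis of Lemma~\ref{MainLemma} holds for $C=A$ with $\Lambda\ll K^\sigma$. That lemma and \eqref{Reduction} give
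\[
|A+2\cdot A|\ll(1+\log|A+A|)^{3/2}K^{1+\sigma}|A|.
\]
The tensor power trick completes the proof.
\end{proof}

\section{A lower bound}\label{Lower}

The lower bound in Theorem~\ref{Integers} is the case $\lambda=2$ of the next result. The choice $c=3.4$ gives $\log6.8/\log4.4=1.29381\ldots$.

\begin{theorem}\label{Example}
For every integer $\lambda\ge2$ and every real $c\ge1$,
\[
p_\lambda\ge1+\frac{\log(\lambda c)}{\log(1+c)}.
\]
\end{theorem}

We first construct three sets for which $X+X$, $X+B$ and $X+C$ are small while $B+\lambda\cdot C$ is large. The sets $X$ and $C$ are boxes, and $B$ fills the gaps of $\lambda\cdot C$ at almost no cost. We then merge the three sets into one in such a way that the sums not involving $X$ become negligible. This second step uses the hypercube and interval of Cutler, Pebody and Sarkar \cite{CPS}. The shape of the final set, with full fibres over one set and thin fibres over another, is similar to that used by Lin and Li \cite{LiLi} to compare $A+A$ with $A-A$.

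\begin{proof}
Write $[n]=\{0,1,\dots,n-1\}$. Fix $d\ge1$, put $L=\lceil(1+c)^d\rceil$, and take $n$ so large that $(n+\lambda-1)^d\le2n^d$. In $\Z^d\times\Z$ define
\[
X=[n]^d\times\{0\},\qquad C=[\lceil cn\rceil]^d\times\{0\},\qquad B=[\lambda]^d\times[L].
\]
Then $|X|=n^d$ and $X\subseteq C$. Moreover,
\[
|X+C|\le(1+c)^dn^d\le L|X|,\qquad|X+B|=(n+\lambda-1)^dL\le2L|X|.
\]
On the other hand, $B+\lambda\cdot C=[\lambda\lceil cn\rceil]^d\times[L]$, and so
\[
|B+\lambda\cdot C|\ge(\lambda c)^dL|X|.
\]

For a large integer $m$, let
\[
H=[\lambda^{2m}],\qquad Q=\Bigl\{\sum_{i=0}^{m-1}q_i\lambda^{2i}:q_i\in[\lambda]\Bigr\}\subseteq H.
\]
Expansion in base $\lambda$ shows that $Q+\lambda\cdot Q=H$. Also $|Q|\le|Q+Q|\le(2\lambda-1)^m$, which is $o(|H|)$ as $m\to\infty$ because $2\lambda-1<\lambda^2$. Put $E=B\cup C$ and
\[
A=(X\times H)\cup(E\times Q)\subseteq\Z^{d+2}.
\]
For large $m$ we have $|X||H|\le|A|\le2|X||H|$. Since $X\subseteq E$ and $Q\subseteq H$, we also have
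\[
|A+A|\le|X+E||H+H|+|E+E||Q+Q|\le6L|X||H|+o(|H|)\le7L|A|.
\]
Finally, $A+\lambda\cdot A$ contains $(B+\lambda\cdot C)\times H$, and hence
\[
|A+\lambda\cdot A|\ge(\lambda c)^dL|X||H|\ge\tfrac12(\lambda c)^dL|A|.
\]
By the remark in Section~\ref{Tensor}, it follows that $\frac12(\lambda c)^dL\le(7L)^{p_\lambda}$. Take logarithms, divide by $d$, and let $d\to\infty$.
\end{proof}

\section{Upper bounds on $|A+\lambda\cdot A|$}\label{Other}

Theorem~\ref{Example} with $c=1$ gives $p_\lambda\ge1+\log_2\lambda$. We now show that this is asymptotically sharp. Let $b(\lambda)$ be the number of ones in the binary expansion of $\lambda$.

\begin{theorem}\label{General}
Let $\lambda\ge2$ be an integer, and let $A$ be a finite subset of a commutative group with $|A+A|\le K|A|$. Then $|A+\lambda\cdot A|\le K^p|A|$ for each of the following values of $p$:
\begin{enumerate}
\item[(i)] $p=\lfloor\log_2\lambda\rfloor+b(\lambda)+5/6$;
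\item[(ii)] $p=(1+1/w)\log_2\lambda+2^{w+1}-1$, where $w$ is any positive integer.
\end{enumerate}
\end{theorem}

Taking $w=\lfloor\frac12\log_2\log_2\lambda\rfloor$ in (ii) proves \eqref{Asymptotic}. Part (i) gives $p_{2^j}\le j+11/6$. For small $\lambda$ it compares with \cite[Section 6]{HP} as follows.
\[
\begin{array}{c|cccccc}
\lambda&2&3&4&5&6&7\\ \hline
\text{exponent in \cite{HP}}&3-1/20&4-1/14&4&6-1/11&5&7\\
\text{Theorem~\ref{General}(i)}&3-1/6&4-1/6&4-1/6&5-1/6&5-1/6&6-1/6
\end{array}
\]

The use of the binary expansion of $\lambda$ goes back to Bukh \cite{Bu}. Part (ii) imitates Brauer's construction of short addition chains \cite{Br}, in which the digits are computed once in advance. The constant is sharp because each doubling costs only one factor of $K$, as the next lemma shows.

For the rest of the section we may assume that $K=|A+A|/|A|$. Let $X\subseteq A$ be given by Lemma~\ref{Plunnecke} with $U=V=A$.

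\begin{lemma}\label{Dilated}
For every positive integer $\mu$ and every $W\subseteq G$,
\begin{align}
|\mu\cdot X+\mu\cdot A+W|&\le K|\mu\cdot X+W|,\label{Absorb}\\
|(2\mu)\cdot X+W|&\le K|\mu\cdot X+W|.\label{Halve}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $G$ is finitely generated, so that the kernel $Z$ of $g\mapsto\mu g$ is finite. Both sides of \eqref{Absorb} are additive when $W$ is split according to the cosets of $\mu\cdot G$. After a translation we may therefore assume that $W\subseteq\mu\cdot G$. Put $W'=\{g\in G:\mu g\in W\}$, which is a finite union of cosets of $Z$. Then
\[
|X+W'|=|Z||\mu\cdot X+W|,\qquad|X+A+W'|=|Z||\mu\cdot X+\mu\cdot A+W|,
\]
and \eqref{Absorb} follows from Lemma~\ref{Plunnecke}. Since $(2\mu)\cdot X\subseteq\mu\cdot X+\mu\cdot A$, it implies \eqref{Halve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
(i) Write $\lambda=2^j+\sum_{i\in I}2^i$, where $I\subseteq\{0,\dots,j-1\}$ and $|I|=b(\lambda)-1$. Put
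\[
U=2^{j-1}\cdot X,\qquad C=2^{j-1}\cdot A,\qquad B=A+\sum_{i\in I}2^i\cdot A.
\]
By \eqref{Absorb} with $W=\{0\}$ we have $|U+U|\le|U+C|\le K|U|$. Theorem~\ref{Three} gives
\[
|A+\lambda\cdot A|\le|B+2\cdot C|\le K^{11/6}|2^{j-1}\cdot X+B|.
\]
Now let $i$ run from $j-1$ down to $0$. If $i\in I$, use \eqref{Absorb} to delete the summand $2^i\cdot A$. Then, if $i\ge1$, use \eqref{Halve} to replace $2^i\cdot X$ by $2^{i-1}\cdot X$. These steps cost $K^{|I|+j-1}$ in total and leave $|X+A|\le K|A|$. The resulting exponent is $11/6+|I|+j$, as claimed.

(ii) We first partition $A$ so that, on each part, every small dilate lies in a single translate of $X$. By Lemma~\ref{Plunnecke}, $|(X+A)+X|\le|X+A+A|\le K^2|X|$. Lemma~\ref{Greedy} then gives a set $Y$ with
\[
X+A\subseteq Y+X,\qquad|Y|\le K^2(1+\log|A+A|).
\]
Fix $y_0\in-X$. For each $a\in A$ we choose $y_1,\dots,y_{2^w-1}$ in turn so that $da\in y_d+X$ for $0\le d<2^w$. This holds for $d=0$. If it holds for $d$, then
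\[
(d+1)a\in y_d+X+A\subseteq y_d+Y+X,
\]
so $y_{d+1}$ can be chosen in $y_d+Y$. At most $|Y|^{2^w-1}$ sequences $(y_d)$ arise, and we partition $A$ according to the sequence chosen.

Write $\lambda=\sum_{i=0}^Jd_i2^{wi}$, where $0\le d_i<2^w$ and $J\le(\log_2\lambda)/w$. If $A'$ is the part with sequence $(y_d)$, then
\[
\lambda\cdot A'\subseteq\sum_{i=0}^J2^{wi}y_{d_i}+\Sigma_J,\qquad\text{where }\Sigma_k=\sum_{i=0}^k2^{wi}\cdot X.
\]
For $k\ge1$, we apply \eqref{Halve} $w$ times to replace the summand $2^{wk}\cdot X$ of $A+\Sigma_k$ by $2^{w(k-1)}\cdot X$. There are now two copies of this set, and since $X\subseteq A$ we can delete one using \eqref{Absorb}. Thus $|A+\Sigma_k|\le K^{w+1}|A+\Sigma_{k-1}|$. As $|A+\Sigma_0|\le K|A|$, summing over the parts gives
\[
|A+\lambda\cdot A|\le|Y|^{2^w-1}|A+\Sigma_J|\le(1+\log|A+A|)^{2^w-1}K^{(w+1)J+2^{w+1}-1}|A|.
\]
For fixed $w$ and $\lambda$ the tensor power trick removes the logarithmic factor, and $(w+1)J\le(1+1/w)\log_2\lambda$.
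\end{proof}

\end{document}
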